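\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\K}{{\cal K}}
\newcommand{\X}{{\cal X}}
\newcommand{\V}{{\cal V}}
\newcommand{\F}{{\cal F}}
\newcommand{\E}{{\cal E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Dirac energy eigenspinors in stationary external fields on the de Sitter expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polarized plane waves of given energy in moving frames of the de Sitter spacetime were introduced for the free Dirac field by Cot\u{a}escu and Crucean [arXiv:0711.0816]. Here such modes are constructed, without perturbation theory, in a stationary external field which need not be weak, symmetric or decaying and may have several Coulomb centres. The principal result is that they exist at every real energy and form a complete orthonormal system on the whole expanding chart, on both sides of the horizon. The energy spectrum is therefore purely absolutely continuous. It also follows that the completeness relation with positive energies only, used so far for the free field, is incorrect, and we calculate its defect. Inside the horizon the vacuum of the new modes has a Fermi-Dirac distribution whose chemical potential may depend on direction.

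Pacs: 04.62.+v
\end{abstract}

\newpage

\section{Introduction}

Several families of exact Dirac modes are known on the de Sitter (dS) spacetime. They include the energy eigenspinors of the static chart \cite{OT} and, in moving charts, spherical waves \cite{SHI} and polarized plane waves of given momentum \cite{cot}.

Using the Schr\"odinger picture (SP) of Ref.~\cite{cor}, Cot\u{a}escu and Crucean found plane waves in moving charts labelled by energy, momentum direction and helicity \cite{CC}. They normalized them and stated that the modes with $E>0$ are complete. The same expansion was used for Coulomb scattering in the Born approximation \cite{CC2} and was retained in the later survey \cite{rev}, which adds spherical waves of given energy. All these modes solve the free equation.

There are rigorous results on related backgrounds. Dirac scattering theory is available outside rotating black holes \cite{HN,DN} and inside spherical ones \cite{HMN}. Spectral representations which cross a horizon were obtained for the Kerr and Reissner-Nordstr\"om geometries by separating variables \cite{FR,FK}. Free Dirac fields on expanding universes have been described by their data on the past null boundary \cite{DHP}. Vasy's microlocal theory treats equations with smooth coefficients across a horizon, and links the scalar Poisson operators of its two sides \cite{Va}. Boundary exponents which vary with direction, as ours will, were studied for the Laplacian by Borthwick \cite{Bo}.

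To our knowledge, these works leave open the problem of finding a complete orthonormal system of energy eigenspinors on the dS moving chart in a {\em general} stationary external field. The variables no longer separate, and the stationary equation changes from elliptic to hyperbolic at the horizon. Moreover, the interaction does not switch off in the far past, since every wave packet then approaches the horizon, where the potential may have any angular profile.

Here we solve this problem for Hermitian matrix potentials of any size and any growth at infinity. We require only local boundedness away from finitely many Coulomb centres, a bound on the strengths of these centres, and Dini continuity at the horizon. The resulting modes are dS analogues of Ikebe's distorted plane waves \cite{Ik}. In contrast with flat space, there are no bound states, thresholds or exceptional energies. When the potential vanishes we recover the spinors of Ref.~\cite{CC}, but the label $E$ must run over the {\em whole} real axis for each sign of frequency.

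We follow the limiting absorption scheme of Agmon \cite{Ag}. The main new ingredient is a positive commutator estimate at the horizon, uniform in angular momentum, which tolerates a large direction-dependent potential there. The frequencies are separated by continuation around the horizon, as in the work of Unruh and of Damour and Ruffini \cite{Un}.

The second section presents the equation and the behaviour of its solutions at the horizon. In the third we construct the modes, prove their completeness and derive the consequences for the free field and for the vacuum. The horizon estimates and two asymptotic calculations are given in four appendices.

\section{Dirac fields in stationary external potentials}

\subsection{The Dirac equation in SP}

We use the moving chart with $ds^2=dt^2-e^{2\omega t}d\vec x^{\,2}$, the diagonal tetrad gauge and the standard Dirac matrices \cite{TH}, with $\vec\alpha=\gamma^0\vec\gamma$. The units are chosen so that $\omega=1$. A field $\psi(t,\vec x)$ of the SP corresponds to the field $\psi(t,e^t\vec x)$ of the natural picture (NP). The equation of the SP \cite{cor,CC}, with an external potential $\V$ added, is
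\begin{equation}\label{H}
i\partial_t\psi=H\psi\,,\quad H=H_0+\V(\vec x)\,,\quad
H_0=\vec\alpha\cdot\vec P+m\gamma^0-i\left(\vec x\cdot\vec\partial+\tfrac32\right),
\end{equation}
where $\vec P=-i\vec\partial$ and $m\ge0$. The scalar product is $\langle\psi,\psi'\rangle=\int d^3x\,\psi^+\psi'$, with norm $\|\cdot\|_2$.

We write $\vec x=r\vec e$ with $|\vec e\,|=1$. The horizon is the sphere $r=1$, and ``the ball'' means the region $r<1$. We also denote
\begin{equation}
y=r-1\,,\qquad \sigma=|y|\,,\qquad \alpha_r=\vec\alpha\cdot\vec e\,,\qquad \Pi_\pm=\tfrac12(1\pm\alpha_r)\,.
\end{equation}
The potential is a measurable Hermitian $4\times4$ matrix with two properties.

(a) It is locally bounded on $\R^3$ except at finitely many points $\vec x_j$ of the ball, near which
\begin{equation}\label{Coul}
|\V(\vec x)|\le\frac{\beta_j}{|\vec x-\vec x_j|}\,,\qquad 2\beta_j<1-|\vec x_j|\,.
\end{equation}
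We fix $r_c\in(0,1)$ larger than all the $|\vec x_j|$.

(b) There is a Hermitian matrix $\Phi(\vec e\,)=\Pi_-\Phi\,\Pi_-$, the {\em horizon potential}, such that for $r_c\le r\le2$
\begin{equation}\label{Dini}
|\Pi_-\V(r\vec e\,)\Pi_--\Phi(\vec e\,)|\le\mu(\sigma)\,,\qquad
|\Phi(\vec e\,)-\Phi(\vec e\,')|\le\mu(|\vec e-\vec e\,'|)\,,
\end{equation}
where $\mu$ is non-decreasing and $\int_0^1\mu(\sigma)\,d\sigma/\sigma<\infty$.

Property (b) holds whenever $\V$ is H\"older continuous near the horizon. For an electromagnetic potential, $\V=A_0-\vec\alpha\cdot\vec A$, we have $\Phi=(A_0+\vec e\cdot\vec A)\Pi_-$ at $r=1$. Scalar, pseudoscalar, axial and Pauli couplings are also allowed.

The operator $H$ is essentially self-adjoint on $C_c^\infty$. For $H_0$ this follows from Chernoff's theorem \cite{Ch}, which applies to smooth symmetric first order systems whose propagation speed $c(r)$ within radius $r$ satisfies $\int^\infty dr/c=\infty$. Here $c=1+r$. In the ball the singular values of the symbol $\vec\alpha\cdot\vec p+\vec x\cdot\vec p$ are at least $(1-r)|\vec p\,|$. For $\psi$ supported within a small distance $d$ of $\vec x_j$, we freeze the symbol at $\vec x_j$ and use Hardy's inequality to get
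\[
\|\V\psi\|_2\le2\beta_j\|\nabla\psi\|_2\le\frac{2\beta_j}{1-|\vec x_j|-d}\,\|H_0\psi\|_2+C\|\psi\|_2\,.
\]
Taking disjoint cutoffs around the centres, we see that the restriction of $\V$ to any bounded region has $H_0$-bound less than one. By the Kato-Rellich theorem, $\vartheta\psi$ belongs to the domain of the closure of $H$ whenever $\psi\in D(H^\dagger)$ and $\vartheta\in C_c^\infty$. If $\vartheta=1$ near the origin, the commutators $[H,\vartheta(\vec x/R)]$ are uniformly bounded and tend strongly to zero as $R\to\infty$. This proves the assertion.

The same bounds give local elliptic regularity. If $\psi$ and $H\psi$ are locally square integrable in the ball, then for $r'<r''<1$
\begin{equation}\label{ell}
\|\nabla\psi\|_{L^2(r<r')}\le C\left(\|H\psi\|_{L^2(r<r'')}+\|\psi\|_{L^2(r<r'')}\right).
\end{equation}

\subsection{The Dirac equation near the horizon}

Let $\K=L^2(S^2;\mathbb C^4)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $\K_\pm=\Pi_\pm\K$. The angular operator $B=2\vec S\cdot\vec L+1$ is self-adjoint on $\K$, anticommutes with $\alpha_r$ and has the eigenvalues $\pm(j+\frac12)$. On $r\psi$ the operator $\vec\alpha\cdot\vec P$ acts as $-i\alpha_r(\partial_r-B/r)$ \cite{TH}. For the equation $(H-z)\psi=f$ we introduce
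\begin{equation}
M=r+\alpha_r\,,\quad u=|M|^{1/2}r\psi\,,\quad \tilde f=|M|^{-1/2}rf\,,\quad a=\frac1{r\sqrt{|1-r^2|}}\,,
\end{equation}
and $u_\pm=\Pi_\pm u$. Since $M=r\pm1$ on $\K_\pm$, for $r\ne1$ the equation becomes
\begin{equation}\label{rad}
u'=a\hat Bu+i\sgn M\left[|M|^{-1/2}(z-m\gamma^0-\V)|M|^{-1/2}u+\tilde f\,\right].
\end{equation}
Here $\hat B=B$ for $r<1$, while for $r>1$ it is the skew-adjoint operator $\hat B=\alpha_rB$. The conservation of the current reads
\begin{equation}\label{flux}
\big(u_1,(\sgn M)u_2\big)(r)=i\int_{|\vec x|<r}d^3x\left[\psi_1^+H\psi_2-(H\psi_1)^+\psi_2\right].
\end{equation}
This is checked by differentiation on $C_c^\infty$ and extends to $D(H)$ for almost every $r$.

Our sources form the space $\X$ of spinors $f$ of bounded support which are locally square integrable off the horizon and have $\int_{r_c}^\infty\|\tilde f\|\,dr<\infty$. Let $E$ be real and $f\in\X$. A solution of $(H-E)\psi=f$, in the sense of distributions on $\R^3$, is called {\em regular} if it is locally square integrable off the horizon and $\|u(r)\|$ is bounded near $r=1$. Such a spinor may grow like $\sigma^{-1/2}$, so it need not be square integrable at the horizon.

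For regular solutions $u(r)$ is continuous on each side of the horizon, and the derivative of Eq.~(\ref{flux}) holds there. In the ball this follows from Eq.~(\ref{ell}). Outside, we project Eq.~(\ref{rad}) on the eigenspaces of $|B|$ and obtain the Duhamel formula with the unitary propagator $\exp(\hat B\int a\,dr)$.

We need three facts, which are proved in Appendices A and B. From now on $I$ is an arbitrary compact interval of energies, and the constants $C$ may depend on $I$, $m$ and $\V$.

(i) {\em There is $r_0\in(r_c,1)$ such that, for $z=E-i\epsilon$ with $E\in I$ and $0\le\epsilon\le1$, any locally square integrable solution in the ball with $f\in\X$ obeys}
\begin{multline}\label{est}
\sup_{r_0\le r<1}\|u\|^2+\int_{r_0}^1a\,(u,|B|u)\,dr\le C\Big[\liminf_{r\to1-}\|u\|^2+\|u(r_0)\|^2\\
+\epsilon\|\psi\|^2_{L^2(r<1)}+\Big(\int_{r_0}^1\|\tilde f\|\,dr\Big)^2\Big].
\end{multline}
The third term on the right is absent when $\epsilon=0$.

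(ii) {\em For a regular solution $u_+$ is continuous at $r=1$, and the limits}
\begin{equation}\label{data}
g_>=\lim_{r\to1+}\sigma^{-i(E-\Phi)}u_-(r)\,,\qquad g_<=\lim_{r\to1-}\sigma^{-i(E-\Phi)}u_-(r)
\end{equation}
{\em exist in the norm of $\K_-$.} We call $g[\psi]=(g_>,g_<)\in\K_-^2$ the horizon data of $\psi$.

(iii) {\em A regular solution with $f=0$ and $\|u(r)\|\to0$ as $r\to1-$ vanishes in the ball.}

According to (ii), the left side of Eq.~(\ref{flux}) jumps by $(g[\psi_1],g[\psi_2])$ at the horizon. Two regular solutions of the same energy therefore satisfy, for $R>1$, the Green formula
\begin{equation}\label{Green}
(u_1,u_2)(R)=(g[\psi_1],g[\psi_2])+i\int_{r<R}d^3x\left(\psi_1^+f_2-f_1^+\psi_2\right).
\end{equation}

\section{New energy eigenspinors in external fields}

We first solve the stationary equation at each real energy, and then show that the solutions diagonalize $H$. The plane waves are particular combinations of them.

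\subsection{Stationary solutions}

A regular solution with $f=0$ and $g[\psi]=0$ vanishes identically. Indeed, its flux (\ref{flux}) is zero in the ball, so $\|u_+(1)\|=\|g_<\|=0$ and (iii) applies. Outside we have $u=0$ by Eq.~(\ref{Green}). That equation also shows that $g[\psi]=0$ whenever $f=0$ and $\psi$ vanishes for large $r$. Hence each source has at most one regular solution of bounded support.

To construct this solution we choose $r_0<r_1<r_2<1$ and define
\begin{equation}
\|f\|_\X=\|f\|_{L^2(r<r_2)}+\int_{r_2}^\infty\|\tilde f\|\,dr\,,\qquad
\|\psi\|_*=\|\psi\|_{L^2(r<r_2)}+\sup_{r>r_2}\|u\|\,,
\end{equation}
with the essential supremum. These norms are dual up to equivalence, and $|\langle\psi,f\rangle|\le\|\psi\|_*\|f\|_\X$. We claim that for $f\in\X\cap L^2$
\begin{equation}\label{LAP}
\|(H-E+i\epsilon)^{-1}f\|_*\le C\|f\|_\X\,,\qquad E\in I\,,\quad0<\epsilon\le1\,.
\end{equation}

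Let $\psi=(H-E+i\epsilon)^{-1}f$. Its flux is the continuous function
\[
J(r)=2\epsilon\int_{|\vec x|<r}d^3x\,|\psi|^2-2\Imag\int_{|\vec x|<r}d^3x\,\psi^+f\,,
\]
which equals $\|u\|^2$ for $r>1$. Beyond the support of $f$ it is non-decreasing, while $\int_1^\infty J\,dr/(r+1)\le\|\psi\|_2^2$ is finite. Thus $J=0$ for large $r$. Integrating $J'\ge-2\|\tilde f\|\sqrt J$ inwards gives
\begin{equation}\label{out}
\|u(r)\|\le\int_r^\infty\|\tilde f\|\,dr'\,,\qquad r>1\,.
\end{equation}
In the ball $\|u\|^2=J+2\|u_-\|^2$ and $\int\|u_-\|^2dr/\sigma<\infty$. The lower limit in Eq.~(\ref{est}) is therefore $J(1)\le\|f\|_\X^2$, and $\|\psi\|_*$ is finite. In the same inequality we use $\epsilon\|\psi\|_2^2=\Imag\langle\psi,f\rangle\le\|\psi\|_*\|f\|_\X$, and we bound $\|u(r_0)\|$ by the trace theorem and Eq.~(\ref{ell}). The result is
\begin{equation}\label{cpt}
\|\psi\|_*\le C\left(\|f\|_\X+\|\psi\|_{L^2(r<r_1)}\right).
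\end{equation}

Suppose that Eq.~(\ref{LAP}) fails. Then there are sequences with $\|\psi_n\|_*=1$, $\|f_n\|_\X\to0$ and $E_n\to E$. By Eq.~(\ref{ell}) and Rellich's compactness theorem, a subsequence converges to some $\psi$, both weakly-$*$ and in the norm of $L^2(r<r_1)$. Equation (\ref{cpt}) shows that $\psi\ne0$. Since $\epsilon_n\|\psi_n\|_2^2\to0$, we must have $\epsilon_n\to0$. Thus $\psi$ is a regular solution with $f=0$, and it vanishes for $r>1$ by Eq.~(\ref{out}). This contradicts uniqueness, so Eq.~(\ref{LAP}) holds.

As $\epsilon\to0+$, every weak-$*$ limit point of $(H-E+i\epsilon)^{-1}f$ is a regular solution of bounded support. By uniqueness the limit exists, and we denote it by $G_Ef$. It satisfies Eq.~(\ref{out}) and $\|G_Ef\|_*\le C\|f\|_\X$. Cutting the sources off near the horizon, we extend $G_E$ by continuity to all of $\X$.

For every $E$ the data $g[G_Ef]$, $f\in\X$, are dense in $\K_-^2$. To see this we use the unitary matrices $T(r)$ and $Y_0$ of Appendix A. Take a smooth $\chi\in\K_-$ and a cutoff $\vartheta(r)$ equal to one near $r=1$. Put $u=\vartheta T\chi$ on one side of the horizon and $u=0$ on the other. The source $f=(H-E)\psi$ has no term concentrated on the horizon, because $M\psi\to0$ there. By Eqs.~(\ref{rad2}) and (\ref{T}) it belongs to $\X$. Hence $\psi=G_Ef$, and its data are $Y_0\chi$ on the chosen side and zero on the other. This proves the density.

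Now fix $g\in\K_-^2$. The functional $f\mapsto i(g,g[G_Ef])$ is bounded on $\X$, so there is a spinor $\Psi_E[g]$ with
\begin{equation}\label{Psi}
\langle\Psi_E[g],f\rangle=i\,(g,g[G_Ef])\,,\qquad\|\Psi_E[g]\|_*\le C\|g\|\,.
\end{equation}
If $f=(H-E)\varphi$ with $\varphi\in C_c^\infty$, then $G_Ef=\varphi$, whose data vanish. Therefore $\Psi_E[g]$ is a regular solution of the homogeneous equation. The Green formula gives $\langle\Psi_E[g],f\rangle=i(g[\Psi_E[g]],g[G_Ef])$, and the density just proved implies $g[\Psi_E[g]]=g$.

We conclude that {\em for every real $E$ and every $g\in\K_-^2$ the equation $H\psi=E\psi$ has exactly one regular solution with horizon data $g$, namely $\Psi_E[g]$.}

\subsection{Orthonormalization and completeness}

For $f\in\X\cap L^2$ we define $\F f(E)=i(2\pi)^{-1/2}g[G_Ef]$, so that
\begin{equation}\label{F}
(g,\F f(E))=\frac1{\sqrt{2\pi}}\,\langle\Psi_E[g],f\rangle\,.
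\end{equation}
This function of $E$ is measurable, since $G_Ef$ is a weak limit of continuous functions of $E$ and its data are limits of averages over thin shells. By Eq.~(\ref{LAP}), the Poisson integral of the spectral measure of $f$ is bounded on $I$ uniformly in $\epsilon$. By Eq.~(\ref{Green}) its limit is
\begin{equation}
\lim_{\epsilon\to0+}\frac\epsilon\pi\,\|(H-E+i\epsilon)^{-1}f\|_2^2=\frac1\pi\Imag\langle G_Ef,f\rangle=\|\F f(E)\|^2\,.
\end{equation}
The spectral measure is thus $\|\F f(E)\|^2dE$. By polarization and density, $\F$ extends to an isometry of $L^2(\R^3;\mathbb C^4)$ into $L^2(\R;\K_-^2)$ with $\F e^{-itH}=e^{-itE}\F$. This is the completeness property.

Orthonormalization means that $\F$ is onto. We prove this by comparing $H$ in the far past with the operator
\begin{equation}
H_\flat=-i\left(y\partial_y+\tfrac12\right)+\Phi\,,\qquad (e^{-itH_\flat}h)(y)=e^{-it\Phi}e^{-t/2}h(e^{-t}y)\,,
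\end{equation}
on $L^2(\R_y;\K_-)$. It is diagonalized by the unitary Mellin transform
\begin{equation}
(\F_\flat h)_\gtrless(E)=\frac1{\sqrt{2\pi}}\int_{y\gtrless0}dy\,|y|^{-\frac12-i(E-\Phi)}h(y)\,.
\end{equation}
The two Hilbert spaces are related by the contraction $({\cal I}h)(r\vec e\,)=r^{-1}h(r-1,\vec e\,)$.

Let $g(E)$ and $h(y)$ be continuous with compact supports in $\R$ and $\R\setminus\{0\}$ respectively. Denote by $u^E$ the function $u$ of the spinor $\Psi_E[g(E)]$. For large negative $t$, Eq.~(\ref{F}) and a rescaling of $y$ give
\begin{multline}
\langle e^{-itH}\F^\dagger g,\,{\cal I}e^{-itH_\flat}h\rangle\\
=\frac1{\sqrt{2\pi}}\int dE\int\frac{dy}{\sqrt{|y|}}\left(e^{-it(E-\Phi)}u^E_-(1+e^ty),\,h(y)\right).
\end{multline}
The first entry of the last product is uniformly bounded, by Eq.~(\ref{Psi}). It tends to $|y|^{i(E-\Phi)}g_\gtrless(E)$ as $t\to-\infty$, by Eq.~(\ref{data}). Dominated convergence shows that
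\[
e^{itH_\flat}{\cal I}^\dagger e^{-itH}\F^\dagger g\longrightarrow\F_\flat^{-1}g\quad\mbox{weakly}.
\]
The three operators in front of $\F^\dagger g$ are contractions. Hence $\F^\dagger$ does not decrease norms, and {\em $\F$ is unitary}. As no norm is lost, the convergence is strong, and for every $\psi\in L^2$
\begin{equation}\label{wave}
\lim_{t\to-\infty}\|e^{-itH}\psi-{\cal I}e^{-itH_\flat}\F_\flat^{-1}\F\psi\|_2=0\,.
\end{equation}
Thus every state emerges from the horizon in the far past.

\subsection{New polarized plane waves}

It remains to separate the frequencies. For real $\Delta$ the wave
\begin{equation}\label{neg}
\frac i{\sqrt{2\pi}}\int_0^\infty dp\,p^{-\frac12-i\Delta}e^{-ipy}=c_\gtrless(\Delta)\,|y|^{-\frac12+i\Delta}\,,\qquad y\gtrless0\,,
\end{equation}
contains only negative values of $p_y=-i\partial_y$. Its coefficients are
\begin{equation}\label{c}
c_\gtrless(\Delta)=\frac i{\sqrt{2\pi}}\,\Gamma\!\left(\tfrac12-i\Delta\right)e^{\mp\frac\pi4(2\Delta+i)}\,,\qquad
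|c_\gtrless(\Delta)|^2=\frac1{1+e^{\pm2\pi\Delta}}\,.
\end{equation}
Interchanging $c_>$ and $c_<$ reflects $y$ and gives a wave with $p_y>0$. Since $c_>^*c_<$ is imaginary, the vectors $(c_>,c_<)$ and $(c_<,c_>)$ are orthonormal. We shall substitute Hermitian matrices for $\Delta$.

Let $\xi_\lambda(\vec n)$ and $\eta_\lambda=i\sigma_2\xi_\lambda^*$, with $\lambda=\pm\frac12$, be the normalized Pauli spinors on which $\vec n\cdot\vec\sigma$ equals $2\lambda$ and $-2\lambda$ respectively. Each of the families
\begin{equation}
\zeta_\lambda(\vec n)=\frac1{\sqrt2}\begin{pmatrix}\xi_\lambda\\2\lambda\xi_\lambda\end{pmatrix},\qquad
\tilde\zeta_\lambda(\vec n)=\frac1{\sqrt2}\begin{pmatrix}2\lambda\eta_\lambda\\-\eta_\lambda\end{pmatrix}
\end{equation}
is an orthonormal basis of the range of $\Pi_-$ at the point $\vec e=-\vec n$. For amplitudes $A_\lambda(\vec n)\in L^2(S^2)$, and with $\vec n=-\vec e$, we define
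\begin{align}
U_E[A]&=\frac1{\sqrt{2\pi}}\Psi_E[g]\,,&g_\gtrless&=c_\gtrless(E-\Phi)\sum_\lambda A_\lambda\zeta_\lambda\,,\label{U}\\
V_E[A]&=\frac1{\sqrt{2\pi}}\Psi_{-E}[g]\,,&g_\gtrless&=-c_\lessgtr(-E-\Phi)\sum_\lambda A_\lambda\tilde\zeta_\lambda\,.\label{V}
\end{align}
The fundamental spinors $U_{E,\vec n,\lambda}$ and $V_{E,\vec n,\lambda}$ are the distribution kernels of these maps. For example, $U_E[A]=\sum_\lambda\int d\Omega_n\,A_\lambda(\vec n)U_{E,\vec n,\lambda}$. They have the sharp energies $E$ and $-E$ respectively.

At each energy, Eqs.~(\ref{U}) and (\ref{V}) amount to a unitary change of basis in $\K_-^2$. Combining this with the unitarity of $\F$, we obtain the principal result.

{\em Under assumptions (a) and (b), the spinors $U_{E,\vec n,\lambda}$ and $V_{E,\vec n,\lambda}$ exist for every real $E$. The map which sends $f$ to its coefficients $\langle U_{E,\vec n,\lambda},f\rangle$ and $\langle V_{E,\vec n,\lambda},f\rangle$ extends to a unitary operator from $L^2(\R^3;\mathbb C^4)$ onto $L^2(\R\times S^2;\mathbb C^4)$ which diagonalizes $H$. In particular, the spectrum of $H$ is the whole real axis and is purely absolutely continuous.}

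In the usual notation this unitarity is expressed by
\begin{gather}
\langle U_{E,\vec n,\lambda},U_{E',\vec n',\lambda'}\rangle=\langle V_{E,\vec n,\lambda},V_{E',\vec n',\lambda'}\rangle=\delta_{\lambda\lambda'}\delta(E-E')\delta^2(\vec n-\vec n')\,,\\
\langle U_{E,\vec n,\lambda},V_{E',\vec n',\lambda'}\rangle=0\,,
\end{gather}
together with
\begin{multline}\label{compl}
\int_{-\infty}^\infty dE\int_{S^2}d\Omega_n\sum_\lambda\Big\{U_{E,\vec n,\lambda}(\vec x)[U_{E,\vec n,\lambda}(\vec x\,')]^+\\
+V_{E,\vec n,\lambda}(\vec x)[V_{E,\vec n,\lambda}(\vec x\,')]^+\Big\}=\delta^3(\vec x-\vec x\,')\,.
\end{multline}
In NP the modes are $e^{-iEt}U_{E,\vec n,\lambda}(e^t\vec x)$ and $e^{iEt}V_{E,\vec n,\lambda}(e^t\vec x)$, and the right side of Eq.~(\ref{compl}) acquires the factor $e^{-3t}$.

The labels have a dynamical meaning. We show in Appendix C that $\vec P/|\vec P|$ acts on the asymptotic states of Eq.~(\ref{wave}) as $\vec e\,\sgn p_y$. This operator commutes with $H_\flat$. Therefore the strong limits
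\begin{equation}
\vec{\cal N}=\lim_{t\to-\infty}e^{itH}\frac{\vec P}{|\vec P|}\,e^{-itH}\,,\qquad
{\cal S}=\lim_{t\to-\infty}e^{itH}\frac{\vec\alpha\cdot\vec P}{|\vec P|}\,e^{-itH}
\end{equation}
exist and commute with $H$. They are the initial momentum direction and the initial sign of frequency. By Eq.~(\ref{neg}), and since $\alpha_r=-1$ on $\K_-$,
\begin{equation}
\vec{\cal N}U=\vec n\,U\,,\qquad\vec{\cal N}V=-\vec n\,V\,,\qquad{\cal S}U=U\,,\qquad{\cal S}V=-V\,.
\end{equation}
Suppose also that $\Phi$ commutes with $\gamma^5$, as it does for electromagnetic, scalar, pseudoscalar and axial couplings. Then $\vec S\cdot\vec e$ commutes with $H_\flat$, so the helicity $\vec S\cdot\vec P/|\vec P|$ has a limit of the same kind. It equals $\lambda$ on both $U_{E,\vec n,\lambda}$ and $V_{E,\vec n,\lambda}$. For other $\Phi$ the index $\lambda$ simply labels a basis of polarizations.

\subsection{The vacuum and the free field}

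Let ${\cal P}=\frac12(1-{\cal S})$ be the projection on the $V$ modes. These are filled in the vacuum, so a normalized state $f$ is occupied with probability $\langle f,{\cal P}f\rangle$. If $f$ is supported in the ball, Eq.~(\ref{out}) shows that the component $\F_>f$ vanishes. For two such spinors, Eqs.~(\ref{c}) and (\ref{V}) give, with $\omega$ restored,
\begin{equation}\label{FD}
\langle f,{\cal P}e^{-itH}f'\rangle=\int_{-\infty}^\infty dE\,e^{-iEt}\left(\F_<f(E),\,\frac1{1+e^{2\pi(E-\Phi)/\omega}}\,\F_<f'(E)\right).
\end{equation}
The temperature is that of Gibbons and Hawking \cite{GH}, $\omega/2\pi$, for every external field in our class. Each point of the horizon has its own chemical potential $\Phi(\vec e\,)$.

This describes an equilibrium, in the sense that ${\cal P}$ can be replaced in Eq.~(\ref{FD}) by a function of $H$, {\em if and only if $\Phi$ is a constant multiple of $\Pi_-$.} Sufficiency is clear. For necessity, take a countable family of sources which is dense in $L^2(r<r')$ for each $r'<1$. By the density argument of Section 3.1, their values $\F_<f(E)$ are dense in $\K_-$ for every $E$. Inverting the Fourier transform in $t$, we find that $(1+e^{2\pi(E-\Phi)/\omega})^{-1}$ is a number for almost every $E$. Hence $\Phi$ is a number on $\K_-$.

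For $\V=0$ we check in Appendix D that our spinors coincide with those of Ref.~\cite{CC}, including their phases. The orthonormalization found there is thus confirmed. However, the completeness relation of Refs.~\cite{CC,CC2} integrates over $E>0$ only, and so omits an infinite-dimensional subspace. Its left side is the kernel of a proper projection ${\cal Q}$. The omitted modes are the $U$ spinors of negative energy and the $V$ spinors of positive energy. For every non-zero $f$ supported in the ball, Eq.~(\ref{c}) gives the defect
\begin{equation}\label{defect}
\|f\|_2^2-\langle f,{\cal Q}f\rangle=\Big\langle f,\,\frac1{1+e^{2\pi|H|/\omega}}\,f\Big\rangle>0\,.
\end{equation}
It is exponentially small for energies much larger than $\omega$, while the omitted fraction tends to one half at zero energy.

\section{Concluding remarks}

We have extended the plane wave energy basis of the dS moving chart from the free Dirac field to all stationary potentials satisfying (a) and (b). The expansion is exact and covers both sides of the horizon. It contains no discrete part, so neither a system of Coulomb centres nor a confining potential of this class can bind a Dirac particle permanently. The sign of the energy does not separate the frequencies, even for the free field. Sums over intermediate states in this basis must therefore use Eq.~(\ref{compl}).

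The integral condition in (b) is needed for the asymptotic form (\ref{data}). If $\V=\mu(\sigma)$ near the horizon, with $\mu\to0$ but $\int_0^1\mu\,d\sigma/\sigma=\infty$, then $\Phi=0$ and each partial wave of $u_-$ acquires the divergent phase $\int_\sigma^1\mu(\sigma')\,d\sigma'/\sigma'$. On the other hand, the bound (\ref{Coul}) comes from Hardy's inequality and we do not claim that it is optimal. The modes are defined at each energy as distributions in $\vec n$, and we have not studied their pointwise regularity in this variable. The geometry and the external field are fixed backgrounds throughout.

\appendix

\subsection*{Appendix A: Estimates and limits at the horizon}

We first smooth the horizon potential. For $0<\sigma\le1$ we average $\Phi$ with a smooth non-negative kernel of radius $\sigma^{1/8}$ and multiply by $\Pi_-$ on both sides. The resulting Hermitian matrix $\Phi_\sigma$ satisfies
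\begin{equation}
|\Phi_\sigma-\Phi|\le\mu(\sigma^{1/8})\,,\qquad|\nabla\Phi_\sigma|\le C\sigma^{-1/8}\,,
\end{equation}
where $\nabla$ is now the gradient on $S^2$. The weight
\[
w=\frac{\mu(\sigma^{1/8})}\sigma+\sigma^{-7/8}
\]
is integrable, and $\sigma w\to0$ as $\sigma\to0$. Since $\Pi_-\gamma^0\Pi_-=0$, for $r_c\le r\le2$ Eq.~(\ref{rad}) takes the form
\begin{equation}\label{rad2}
u'=a\hat Bu+\frac iy\,(z\Pi_--\Phi_\sigma)u+q\,,\qquad\|q-i(\sgn M)\tilde f\|\le Cw\|u\|\,.
\end{equation}

Let $Y(\sigma,\vec e\,)$ be the unitary solution of $\sigma\partial_\sigma Y=-i\Phi_\sigma Y$ with $Y(1)=1$. It is the identity on the range of $\Pi_+$. The derivative of $\sigma^{i\Phi}Y$ is bounded by $w$, so this matrix converges uniformly to a unitary $Y_0(\vec e\,)$ as $\sigma\to0$. Differentiating the equation for $Y$ along the sphere gives $|\nabla Y|\le C\sigma^{-1/8}$. The matrix $T=\sigma^{iE\Pi_-}Y$ then obeys
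\begin{equation}\label{T}
T'=\frac iy\,(E\Pi_--\Phi_\sigma)T\,,\qquad|\nabla T|\le C\sigma^{-1/8}\,,\qquad a\sigma^{-1/8}\le Cw\,.
\end{equation}

In the ball we put $s(r)=\int_r^1a\,dr'$. For $r\ge r_c$ the quantities $s$ and $a/s$ are comparable with $\sigma^{1/2}$ and $1/\sigma$ respectively. We need the commutator bound
\begin{equation}\label{comm}
\sigma^{-1}\big\|[e^{-ks|B|},\Phi_\sigma]\big\|\le Cw\,,\qquad k=1,3\,.
\end{equation}
The operators $|B|$ and $\Lambda=(\vec L^2+\frac14)^{1/2}$ commute and their eigenvalues differ by $\pm\frac12$. Hence $\|e^{-s|B|}-e^{-s\Lambda}\|\le s/2$. The operator $e^{-s\Lambda}$ has the scalar Poisson kernel
\[
\frac{e^{-s/2}(1-e^{-2s})}{4\pi\,|\vec e-e^{-s}\vec e\,'|^3}\le\frac{Cs}{(s+|\vec e-\vec e\,'|)^3}\,,
\]
whose integral against $|\vec e-\vec e\,'|$ is at most $Cs^{1/2}$. Schur's test bounds the commutator by $Cs^{1/2}\sigma^{-1/8}\le C\sigma^{1/8}$, which proves Eq.~(\ref{comm}).

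To prove (i) we consider the quadratic form
\begin{equation}
\E(r)=(u,F(sB)u)\,,\qquad F(b)=e^{-3|b|}+\delta\,\kappa^2\sgn b\,,\qquad\kappa=1-e^{-|b|}\,,
\end{equation}
with $0<\delta\le1$. It may be differentiated because of Eq.~(\ref{ell}), and because $0$ is not an eigenvalue of $B$. The term $q$ of Eq.~(\ref{rad2}) contributes at most $4\|u\|\|q\|$ to $|\E'|$. There are three other contributions.

First, the term $aBu$ and the derivative $s'=-a$ give $a(u,B(2F-F')(sB)u)$, where
\[
(2F-F')(b)\sgn b\ge e^{-3|b|}+2\delta\kappa\,(\kappa-e^{-|b|})\,.
\]
Second, we pair the singular term of Eq.~(\ref{rad2}) with the even part of $F$. Functions of $|B|$ commute with $\Pi_-$, so only $\Imag z$ and the commutator (\ref{comm}) survive. The contribution is at least $-2\epsilon\|u_-\|^2/\sigma-Cw\|u\|^2$.

Third, we pair the singular term with the odd part of $F$ and move one factor $\kappa(sB)$ through $z\Pi_--\Phi_\sigma$. By Eq.~(\ref{comm}) the contribution is at least $-C\delta\|\kappa u\|^2/\sigma-Cw\|u\|^2$. Here we use $1/\sigma\le Ca/s=Ca|B|/|b|$, with $b=sB$.

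Collecting these terms, we find that $a|B|$ is multiplied by a function of $b$ which is at least
\[
e^{-3|b|}+\delta\left[2\kappa^2-2\kappa e^{-|b|}-C\kappa^2/|b|\right].
\]
The bracket is independent of $\delta$, is bounded, and tends to $2$ as $|b|\to\infty$. For large $|b|$ it exceeds $1$, and on the remaining bounded set the exponential has a positive lower bound. The whole expression is therefore at least $\delta$, for all $\delta$ up to some $\delta_0>0$. We obtain
\begin{equation}\label{key}
\E'\ge\delta a\,(u,|B|u)-Cw\|u\|^2-\frac{2\epsilon}\sigma\|u_-\|^2-4\|\tilde f\|\|u\|\,.
\end{equation}
Directly from Eq.~(\ref{rad2}) we also have
\begin{equation}\label{norm}
(\|u\|^2)'\le2a\,(u,|B|u)+Cw\|u\|^2+2\|\tilde f\|\|u\|\,.
\end{equation}

Take $\delta=\delta_0$ and $r_0<R<1$. Let $K=\int_{r_0}^Ra(u,|B|u)\,dr$, and let $\bar u$ be the maximum of $\|u\|$ on $[r_0,R]$. Integration of Eq.~(\ref{key}) bounds $K$, and then Eq.~(\ref{norm}) bounds $\bar u$:
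\begin{multline*}
\bar u^2+K\le C\Big[\|u(R)\|^2+\|u(r_0)\|^2+\epsilon\|\psi\|^2_{L^2(r<R)}\\
+\bar u^2\int_{r_0}^1w\,dr+\bar u\int_{r_0}^1\|\tilde f\|\,dr\Big].
\end{multline*}
The constant does not depend on $r_0$. For $r_0$ close to $1$ the terms containing $\bar u$ can be absorbed on the left. Letting $R\to1$ along a sequence realizing the lower limit proves (i).

We turn to (ii). For $z=E$ the function $v=T^{-1}u$ satisfies $v'=T^{-1}(a\hat Bu+q)$, with $\|q\|$ integrable. Since $u_+=v_+$ and $\sigma^{-i(E-\Phi)}u_-=\sigma^{i\Phi}Yv_-$, we must show that $v$ has limits on both sides.

In the ball let $D=|B|+\sigma^{-1/8}$. The norm $\|B\chi\|$ is equivalent to the Sobolev norm of $H^1(S^2)$, so Eq.~(\ref{T}) gives $\|DT^{\pm1}\chi\|\le C\|D\chi\|$. By interpolation the same holds with $D^{1/2}$ in place of $D$. It follows from (i) that $\int^1a\|D^{1/2}v\|^2dr<\infty$. The part $v_N$ of $v$ on which $|B|>N$ obeys
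\[
\left|(\|v_N\|^2)'\right|\le Ca\,\|D^{1/2}v_N\|\,\|D^{1/2}v\|+2\|v_N\|\|q\|\,.
\]
The integral of the right side tends to zero as $N\to\infty$, by dominated convergence. Thus $v_N\to0$ uniformly in $r$. Each of the finitely many remaining components of $v$ has an integrable derivative, by Eq.~(\ref{T}). Hence $v$ converges as $r\to1-$.

Outside, let $Z(r)$ be the unitary propagator of Eq.~(\ref{rad2}) with $q=0$ and $Z(2)=1$. The total angular momentum commutes with $\hat B$ and $\Pi_-$, and its commutator with $\Phi_\sigma$ is $O(\sigma^{-1/8})$. Its square is $B^2-\frac14$. The Duhamel formula therefore gives $\|BZ\chi\|\le C\sigma^{-1/8}\|B\chi\|$. For smooth $\chi$ the derivative $(T^{-1}Z\chi)'=aT^{-1}\hat BZ\chi$ is then integrable, so $T^{-1}Z$ converges strongly. The derivative $(Z^{-1}u)'=Z^{-1}q$ is integrable too, and $v$ converges as $r\to1+$.

Finally, we test the equation on $\R^3$ against a smooth $\chi\in\K_+$. The coefficient $r+1$ of the radial derivative does not vanish, and all other terms are locally integrable in $r$. Hence $(\chi,u_+)$ is continuous at $r=1$, and the two limits of $u_+$ agree.

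\subsection*{Appendix B: Solutions vanishing at the horizon}

Here we prove (iii). We use the variable $\tau=-\ln s$, which tends to infinity at the horizon, and denote $\tau$-derivatives by dots. With $N=s(u,|B|u)$, Eq.~(\ref{key}) reads
\begin{equation}\label{B1}
\dot\E\ge\delta N-\eta\|u\|^2\,,\qquad\eta=Csw/a\to0\,,\qquad\int^\infty\eta\,d\tau<\infty\,.
\end{equation}
Given a large $L$, we choose $\delta=\frac12e^{-6L}$. Then $F\ge\delta$ for $|b|\le2L$ and $F\ge-\delta$ everywhere. Hence $F(b)\ge\delta(1-|b|/L)$, that is,
\begin{equation}\label{B2}
\E\ge\delta\|u\|^2-\delta N/L\,.
\end{equation}
Eliminating $\|u\|^2$ between Eqs.~(\ref{B1}) and (\ref{B2}) gives $\dot\E\ge-\eta\E/\delta$ for large $\tau$. Since $\E\to0$ and $\eta$ is integrable, $\E\le0$ for large $\tau$. Eliminating $N$ instead gives
\[
\frac d{d\tau}\left(e^{L\tau}\E\right)\ge(L\delta-\eta)\,e^{L\tau}\|u\|^2\,.
\]
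It follows that $\int^\infty e^{L\tau}\|u\|^2d\tau<\infty$ for every $L$.

We next use a Carleman inequality. The operator $\Theta=L+sB$ satisfies $\dot\Theta=L-\Theta$. For $v$ of class $H^1$ and of compact support in $\tau$, integration by parts gives
\begin{equation}\label{Carl}
\int\|\dot v-\Theta v\|^2d\tau=\int\left[\|\dot v\|^2+\|(\Theta-\tfrac12)v\|^2+(L-\tfrac14)\|v\|^2\right]d\tau\,.
\end{equation}
By Eq.~(\ref{rad2}) we have $\|\dot u-sBu\|\le C\|u\|$ for $\tau\ge\tau_0=\tau(r_c)$. We take $v=e^{L\tau}\vartheta u$, where $\vartheta=0$ for $\tau\le\tau_0$ and $\vartheta=1$ for $\tau\ge\tau_0+1$. An additional cutoff at infinity can be removed because of the decay just proved. We obtain
\[
\left(L-\tfrac14-2C^2\right)\int_{\tau_0+1}^\infty e^{2L\tau}\|u\|^2d\tau\le C'e^{2L(\tau_0+1)}\,,
\]
with $C$ and $C'$ independent of $L$. Letting $L\to\infty$ shows that $u=0$ for $\tau>\tau_0+1$.

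The variable $\varrho=e^{-s}$ runs over $(0,1)$ and satisfies $\varrho'=a\varrho$. By Eq.~(\ref{rad}), the spinor $\varphi(\varrho\vec e\,)=u/\varrho$ solves a flat Dirac equation on the unit ball. Its potential is locally bounded away from the origin and the images of the Coulomb centres. We now use the unique continuation theorem \cite{UC}: a spinor of class $H^1_{\rm loc}$ on a connected open subset of $\R^3$, which satisfies $|\vec\alpha\cdot\vec\partial\varphi|\le C|\varphi|$ locally and vanishes on a non-empty open set, is zero. The ball with finitely many points removed is connected, so (iii) follows.

\subsection*{Appendix C: The initial momentum direction}

Let $k(y)$ be a Schwartz function, let $\chi\in\K_-$ be smooth, and let $\vartheta\in C_c^\infty(0,\infty)$ equal one near $r=1$. We put
\[
\psi_t[k,\chi]=\frac{\vartheta(r)}r\,e^{-t/2}k(e^{-t}y)\,Y(e^t)\chi
\]
and write $\simeq$ for equality up to terms whose $L^2$ norm vanishes as $t\to-\infty$. Then $\psi_t[k,\chi]\simeq{\cal I}e^{-itH_\flat}(kY_0\chi)$. The angular derivatives are $O(e^{-t/8})$, so
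\[
e^tP^i\psi_t[k,\chi]\simeq\psi_t[p_yk,e^i\chi]\,,\qquad e^t\,\vec\alpha\cdot\vec P\,\psi_t[k,\chi]\simeq\psi_t[-p_yk,\chi]\,,
\]
where $e^i$ are the components of $\vec e$. The second relation passes to the resolvents at $\pm i$. By the Stone-Weierstrass theorem it passes to all continuous functions vanishing at infinity. For an even function $\phi$ of this kind it reads $\phi(e^t|\vec P|)\psi_t[k,\chi]\simeq\psi_t[\phi(p_y)k,\chi]$.

Suppose that the Fourier transform of $k$ has compact support in $\R\setminus\{0\}$. Choose an even $\phi\in C_c^\infty(\R\setminus\{0\})$ equal to one on that support, and let $\phi_1(p)=\phi(p)/|p|$. Then
\[
\frac{P^i}{|\vec P|}\,\psi_t[k,\chi]\simeq\phi_1(e^t|\vec P|)\,e^tP^i\psi_t[k,\chi]\simeq\psi_t[(\sgn p_y)k,e^i\chi]\,.
\]
The functions $kY_0\chi$ span a dense set and the operators involved are bounded. Hence $\vec P/|\vec P|$ acts as $\vec e\,\sgn p_y$ on all asymptotic states.

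\subsection*{Appendix D: The free plane waves}

With $\nu_\pm=\frac12\pm im$ and $N_0=(2\pi)^{-3/2}/\sqrt2$, the spinors of Ref.~\cite{CC} at $t=0$ are
\begin{align*}
U^0&=iN_0\int_0^\infty dp\,p^{1-iE}\begin{pmatrix}\frac12e^{\pi m/2}H^{(1)}_{\nu_-}(p)\,\xi_\lambda\\ \lambda e^{-\pi m/2}H^{(1)}_{\nu_+}(p)\,\xi_\lambda\end{pmatrix}e^{ip\,\vec n\cdot\vec x}\,,\\
V^0&=iN_0\int_0^\infty dp\,p^{1+iE}\begin{pmatrix}-\lambda e^{-\pi m/2}H^{(2)}_{\nu_-}(p)\,\eta_\lambda\\ \frac12e^{\pi m/2}H^{(2)}_{\nu_+}(p)\,\eta_\lambda\end{pmatrix}e^{-ip\,\vec n\cdot\vec x}\,.
\end{align*}
For every real $E$ they are tempered distributions solving the free equation, with energies $E$ and $-E$.

We integrate $U^0$ against amplitudes for which $\sum_\lambda A_\lambda\xi_\lambda$ is a polynomial in $\vec n$. Such amplitudes are dense, and $\zeta=\sum_\lambda A_\lambda\zeta_\lambda$ is then a polynomial too. For large $p$ we have
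\begin{gather*}
e^{\pm\pi m/2}H^{(1)}_{\nu_\mp}(p)=-i\sqrt{\frac2{\pi p}}\,e^{ip}\left[1+O(p^{-1})\right],\\
\int d\Omega_n\,\zeta(\vec n)e^{ipr\,\vec n\cdot\vec e}=\frac{2\pi}{ipr}\left[e^{ipr}\zeta(\vec e\,)-e^{-ipr}\zeta(-\vec e\,)\right]+O(p^{-2})\,.
\end{gather*}
The remainders contribute $O(p^{-3/2})$ to the integrand. The term with the phase $e^{ip(1+r)}$ has a bounded integral. Thus, for $r$ in a compact subset of $(0,\infty)$,
\[
r\,U^0[A]=\frac i{2\pi}\int_0^\infty dp\,p^{-\frac12-iE}e^{-ipy}\,\zeta(-\vec e\,)+O(1)\,.
\]
At the origin $U^0[A]$ is smooth by ellipticity. It is therefore a regular solution, and Eq.~(\ref{neg}) shows that it has the same data as the spinor (\ref{U}) with $\Phi=0$. By uniqueness the two coincide. The same calculation with $e^{\mp\pi m/2}H^{(2)}_{\nu_\mp}(p)\sim i\sqrt{2/\pi p}\;e^{-ip}$ and $\tilde\zeta=\sum_\lambda A_\lambda\tilde\zeta_\lambda$ gives
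\[
r\,V^0[A]=-\frac i{2\pi}\int_0^\infty dp\,p^{-\frac12+iE}e^{ipy}\,\tilde\zeta(-\vec e\,)+O(1)\,,
\]
which identifies $V^0[A]$ with the spinor (\ref{V}).

\end{document}
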